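# Nonlocal linearization of all generalized Liénard equations, and isochronicity without analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha and Ghose-Choudhury used nonlocal transformations to map special families of generalized Liénard equations to the harmonic oscillator. We prove that, when both variables are transformed nonlocally, every smooth equation $\ddot x+A_2\dot x^2+A_1\dot x+A_0=0$ is linearizable on every compact set. This property characterizes the class, and it yields a nonlocal Ermakov–Lewis invariant. For the standard Liénard equation with a nondegenerate centre or focus we construct a canonical global transformation. We then extend Abel's inversion formula for the period function to damped oscillators. As a consequence we characterize the isochronous centres of $\ddot x+f(x)\dot x+g(x)=0$ when $f$ and $g$ are merely continuous.

**Mathematics Subject Classification:** 34C20, 34C14, 34C25, 34A55.

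## 1 Introduction

Since Sundman's work [1], changes of variables involving integrals along the solution have been used to linearize equations that point transformations cannot. We consider
$$\frac{dX}{X}=A\,dx+B\,dt,\qquad dT=C\,dx+D\,dt,\qquad AD-BC\ne0,\tag{1.1}$$
where $A,B,C,D$ are real functions of $(t,x)$. The target is $X_{TT}+X=0$, the frequency being absorbed into $T$.

Guha and Ghose-Choudhury [2] studied this problem for the generalized Liénard equation
$$\ddot x+A_2(t,x)\dot x^2+A_1(t,x)\dot x+A_0(t,x)=0.\tag{1.2}$$
They took either a nonlocal time with $X$ a function of $(t,x)$, or a nonlocal $X$ with unchanged time. Both choices give overdetermined systems, so only special equations are reached. The first choice is studied in [3, 4], and Sinelshchikov [5] gave its complete linearizability conditions for a damped linear target. For the second, see also [6, 7].

For the Liénard equation
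$$\ddot x+f(x)\dot x+g(x)=0,\qquad F(x)=\int_0^xf,\quad G(x)=\int_0^xg,\tag{1.3}$$
the transformation of [2] with unchanged time applies when
$$g(x)=\omega^2x+\frac1{x^3}\Big(\int_0^xyf(y)\,dy\Big)^2 .\tag{1.4}$$
This is Sabatini's isochronicity condition. For analytic $f,g$ with $g$ odd, he proved that the origin is an isochronous centre exactly when $f$ is odd and (1.4) holds [8]. Christopher and Devlin [9] classified the analytic isochronous centres without symmetry, and Amel'kin [10] treated the polynomial case. To our knowledge, necessity has been proved only for analytic coefficients, apart from the classical undamped case [11, 12].

**Motivation and results.** We ask which equations are linearizable when both nonlocalities are allowed together, and what the transformation says about periods.

1. Every smooth equation (1.2) is linearizable on every compact set with $C=0$, and no other equation is. With $C$ arbitrary, the locally linearizable equations are exactly those cubic in $\dot x$ (Proposition 2.1).
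2. Equation (1.3) has a canonical global linearization about a nondegenerate centre or focus. Condition (1.4) is the case in which its time change is trivial (Proposition 3.1).
3. The amplitude of a damped oscillation is an explicit integral of the half-period function (Proposition 4.1).
4. The criteria of Sabatini and of Christopher–Devlin are necessary and sufficient for continuous $f$ and $g$, with no nondegeneracy assumption (Proposition 5.2).

Several ideas are borrowed. Local existence of non-real solutions of (2.1) below is a coordinate form of Mettler's theorem that projective surfaces are locally Weyl metrisable [13]. We add the link with (1.1), the sign condition on $D$, and existence on compact sets. The use of complex separatrices in the analytic isochronicity problem goes back, as far as we know, to [9]. Section 4 uses the language of the backward Loewner equation and its welding [14, 15]. Lemma 5.1 is an instance of the known principle that a rectifiable slit is determined by its welding. For analytic equations it amounts to Cherkas's centre criterion [16].

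The paper is **organized** as follows. Section 2 treats (1.2), and Section 3 treats (1.3). Section 4 proves the inversion formula, which Section 5 applies to isochronicity.

## 2 Linearization of the generalized Liénard equation via nonlocal transformations

**Definition 2.1.** The transformation (1.1) *linearizes* $\ddot x=\Phi(t,x,\dot x)$ if a curve $x(t)$ with $C\dot x+D\neq0$ is a solution exactly when its image satisfies $X_{TT}+X=0$.

Put $z=X_T/X=(A\dot x+B)/(C\dot x+D)$. The oscillator equation becomes $\dot z+(C\dot x+D)(1+z^2)=0$.

**Lemma 2.1.** *Let $C=0$, and put $u=-B/A$, $s=D/A$, $v=u+is$. Then (1.1) linearizes (1.2) if and only if*
$$v_t+vv_x+A_2v^2+A_1v+A_0=0,\qquad D=s_x+A_2s.\tag{2.1}$$

**Proof.** Here $z=(\dot x-u)/s$. Along solutions $s\dot z=Q(\dot x)$, where
$$Q(p)=-A_2p^2-A_1p-A_0-u_t-pu_x-\frac{p-u}{s}(s_t+ps_x).$$
We need $Q(p)=-(D/s)(p-v)(p-\bar v)$. Since $Q$ is a real polynomial of degree at most two, this says that $Q(v)=0$ and that the coefficients of $p^2$ agree. These are the two equations (2.1). ∎

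Thus every solution $v$ with $s\neq0$ and $s_x+A_2s\ne0$ gives a linearization, with $A=D/s$ and $B=-uD/s$.

**Proposition 2.1.** *Let $\Omega\subset\mathbb R^2$ be open and let $\Phi$ be smooth on $\Omega\times\mathbb R$.*

*(a) The equation $\ddot x=\Phi$ has the form (1.2) if and only if it is linearized, near each compact subset of $\Omega$, by a smooth transformation (1.1) with $C=0$ and $D>0$.*

*(b) It is linearized near each point by some smooth transformation (1.1) if and only if $\Phi$ is a polynomial of degree at most three in $\dot x$.*

**Proof.** Multiply the equation for $z$ by $(C\dot x+D)^2$. The result is $(AD-BC)\ddot x+P(t,x,\dot x)=0$, where $P$ has degree at most three in $\dot x$, and at most two if $C=0$. This proves necessity in both parts.

*Sufficiency in (a).* Cut off the coefficients away from the given compact set, so that they are smooth on $\mathbb R^2$. The class (1.1) is invariant under point transformations, and those that preserve $t$ keep $C=0$. The change
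$$x\mapsto\int_0^x\exp\Big(\int_0^yA_2(t,y')\,dy'\Big)dy$$
removes $A_2$. After rescaling, the compact set lies in $S=(-1,1)^2$. By Lemma 2.1 it suffices to solve (2.1) on $S$, with $A_2=0$, so that $s>0$ and $s_x>0$.

Let $F=\int_0^xA_1\,dx$ and $h=A_0-F_t$. The substitution $v=w-F$ preserves the imaginary part and gives
$$w_t+(w-F)w_x+h=0 .$$
For $\beta\ge1$ and $0<\varepsilon\le1$, the function $w_0=(x+\beta/\varepsilon)/(t-i\beta)$ solves $w_t+ww_x=0$. Writing $w=w_0+\phi$, we obtain $L\phi=N(\phi)$, where $L=\varepsilon\partial_t+i\partial_x$ and
$$N(\phi)=-\Big[\frac{\varepsilon x-it}{t-i\beta}+\varepsilon(\phi-F)\Big]\phi_x-\varepsilon\Big[\frac{\phi-F}{t-i\beta}+h\Big].$$

Work in the Sobolev space $H^2$ of functions on $[-\pi,\pi]^2$ that are periodic in $t$ and antiperiodic in $x$. On the basis $e^{i(jt+(l+1/2)x)}$, $j,l\in\mathbb Z$, the operator $L$ has eigenvalues $i\varepsilon j-(l+\frac12)$. Hence, uniformly in $\varepsilon$,
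$$\|\phi\|_*:=\|\phi\|_{H^2}+\|\phi_x\|_{H^2}\le3\|L\phi\|_{H^2}.$$

Choose $\chi\in C_0^\infty((-2,2)^2)$ equal to $1$ on $S$, and consider the map $\phi\mapsto L^{-1}(\chi N(\phi))$. In two dimensions $H^2$ is closed under products. So on the ball $\|\phi\|_*\le1$ this map has Lipschitz constant at most $K(\beta^{-1}+\varepsilon)$, and the image of $0$ has norm at most $K\varepsilon$. The constant $K$ is independent of $\beta$ and $\varepsilon$.

Fix $\beta\ge 4K$. For small $\varepsilon$ the contraction principle gives a fixed point with $\|\phi\|_*=O(\varepsilon)$. By Sobolev embedding, uniformly on $S$,
$$s=\frac{\beta(x+\beta/\varepsilon)}{t^2+\beta^2}+O(\varepsilon),\qquad s_x=\frac{\beta}{t^2+\beta^2}+O(\varepsilon).$$
Both are positive for small $\varepsilon$. Finally $\phi\in H^3\subset C^{1,1/2}$, and $\partial_t+v\partial_x$ is elliptic because $s\ne0$. Schauder regularity shows that $v$ is smooth on $S$.

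*Sufficiency in (b).* The class of cubic equations is invariant under point transformations. The solutions with $x(t_0)=c$, $\dot x(t_0)=0$ foliate a neighbourhood of $(t_0,x_0)$. Take $\tilde t=c(t,x)$ and $\tilde x=t$ as new coordinates, and let $\tilde A_3$ be the new cubic coefficient. With the roles of the variables exchanged, the equation reads $d^2\tilde t/d\tilde x^2=\tilde A_3+O(d\tilde t/d\tilde x)$. The curves $\tilde t=\text{const}$ are solutions, so $\tilde A_3=0$. Now apply (a) and pull back the two one-forms. ∎

**Corollary 2.1.** *On every compact set, (1.2) has the nonlocal invariant*
$$I=|\dot x-v|^2\exp\Big(2\int\big[u_x+A_1+A_2(\dot x+u)\big]dt\Big).\tag{2.2}$$

**Proof.** Subtracting (2.1) from (1.2) gives $\frac d{dt}(\dot x-v)=-(\dot x-v)\,[v_x+A_1+A_2(\dot x+v)]$. Take moduli. ∎

**Illustration.** For $\ddot x+\dot\Gamma(t)\dot x+k(t)x=0$, put $v=x(\dot r/r+ie^{-\Gamma}/r^2)$ with $r=r(t)$. Then (2.1) reduces to the dissipative Ermakov–Milne–Pinney equation $\ddot r+\dot\Gamma\dot r+kr=e^{-2\Gamma}/r^3$. Formula (2.2) becomes the Ermakov–Lewis invariant $e^{2\Gamma}(r\dot x-\dot rx)^2+x^2/r^2$.

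Proposition 2.1 applies equally to the forced Van der Pol and Duffing equations, and to all six Painlevé equations away from their singular lines. In general the integral in (2.2) cannot be eliminated, and no integrability by quadratures is implied.

## 3 The canonical linearization of the Liénard equation

Let $J$ be an interval containing $0$, possibly as an endpoint. Assume:

**(H)** $f$ and $k(x)=g(x)/x$ are continuous on $J$, $k>0$, and $f(0)^2<4k(0)$.

**Proposition 3.1.** *Under (H) there is exactly one $s\in C^1(J)$ with $s(0)=0$ and $s'>0$ such that*
$$g=ss'\Big(1+\frac1{s^4}\Big(\int_0^xsf\Big)^2\Big)\qquad(x\neq0).\tag{3.1}$$
*Put $u=-s^{-1}\int_0^xsf$ and $b=-s'u/s$, both extended continuously to $0$. Then*
$$X=s(x)\exp\Big(\int b(x)\,dt\Big),\qquad dT=s'(x)\,dt\tag{3.2}$$
*linearizes (1.3) on all of $J$, and $[(\dot x-u)^2+s^2]\exp(2\int b\,dt)$ is constant along solutions.*

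**Proof.** For $s\neq0$, the Abel equation
$$v'=-f-g/v,\qquad v=u+is,\tag{3.3}$$
is equivalent to
$$s'=gs/|v|^2,\qquad (su)'=-sf.\tag{3.4}$$
When $v(0)=0$, these equations are equivalent to (3.1) and the formula for $u$.

Let $\lambda$ be the root of $\lambda^2+f(0)\lambda+k(0)=0$ with $\operatorname{Im}\lambda>0$. Put $\mu=1-\bar\lambda/\lambda$, so that $\operatorname{Re}\mu>0$. With $v=xq$, equation (3.3) becomes
$$xq'+\mu(q-\lambda)=R(x,q):=\mu(q-\lambda)-q-f(x)-k(x)/q .$$
Its continuous solutions with $q(0)=\lambda$ are exactly the solutions of
$$q(x)=\lambda+\int_0^1\theta^{\mu-1}R(\theta x,q(\theta x))\,d\theta .$$
Since $R(0,\lambda)=R_q(0,\lambda)=0$, the contraction principle gives a unique such $q$ near $0$. Then $v'=-f-k/q$ is continuous and $s'(0)=\operatorname{Im}\lambda>0$.

By (3.4), $|s|$ increases with $|x|$. So $v$ stays away from zero for $x\ne0$ and extends to all of $J$, with $s'>0$. Conversely, for any $s$ as in the statement, $u/x\to-f(0)/2$, and (3.1) gives $s'(0)^2=k(0)-f(0)^2/4$. Thus $v/x\to\lambda$, which proves uniqueness.

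Finally let $E=\exp\int b\,dt$, $X=sE$ and $Y=(\dot x-u)E$. Using (3.4) we find
$$\dot X=s'Y,\qquad \dot Y=-s'X+(\ddot x+f\dot x+g)E .$$
So (1.3) is equivalent to $X_{TT}+X=0$, and $X^2+Y^2$ is conserved. ∎

**Remark.** Condition (1.4) says precisely that $s=\omega x$. Then $T=\omega t$ and $b=x^{-2}\int_0^xyf(y)\,dy$, which is the transformation of [2, Section 5].

## 4 An inversion formula for the damped oscillator

Let $f,g$ be continuous on $[0,x_0]$, with $g>0$ on $(0,x_0]$, and put $M=\max|f|$. A *half-oscillation of amplitude $\xi$* is a solution that leaves $x=0$ with positive velocity, turns at $x=\xi$, and returns to $0$ with negative velocity. Denote its two velocities at position $y$ by $p_\pm(y;\xi)$. Its duration is
$$\tau(\xi)=\int_0^\xi\Big(\frac1{p_+(y;\xi)}-\frac1{p_-(y;\xi)}\Big)dy .$$

Under (H), half-oscillations of all amplitudes exist. Indeed, every critical point of $x(t)$ in $x>0$ is a strict maximum. By (3.2), $X$ then vanishes in both time directions, with $Y\ne0$, and the two zeros are $\pi$ apart in $T$. Hence $\tau\le\pi/\min s'$. We also use a second hypothesis:

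**(H₀)** $f(0)=0$, half-oscillations of all amplitudes $\xi\le x_0$ exist, and $\tau$ is bounded.

Under (H₀) the number $x_0$ may be decreased, so the results are local.

We continue half-oscillations past their turning points into the upper half-plane $\mathbb H$. Let $V(y)$ solve (3.3) and put $W=V^2/2$. Then
$$(\operatorname{Im}V)'=\frac{g\operatorname{Im}V}{|V|^2},\qquad W'=-g-fV,\qquad (W_1-W_2)'=-\frac{2f\,(W_1-W_2)}{V_1+V_2},\tag{4.1}$$
where the last identity compares two solutions. Solutions starting in $\mathbb H$ therefore stay there up to $x_0$. For bounded initial values they are uniformly bounded, and the functions $W$ are uniformly Lipschitz.

**Lemma 4.1.** *Let $\xi>0$.*

*(a) At most one positive and one negative solution tend to $0$ as $y\uparrow\xi$. Exactly one solution $V(y;\xi)\in\mathbb H$ tends to $0$ as $y\downarrow\xi$.*

*(b) If solutions $V_n$ in $\mathbb H$ satisfy $V_n(\xi)\to0$, then $V_n\to V(\cdot\,;\xi)$, and $\int_\xi^{x_0}|V_n|^{-1}dy$ stays bounded.*

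*(c) For $\xi<x$,*
$$\partial_\xi V(x;\xi)=\frac{g(\xi)}{V(x;\xi)}\exp\Big(-\int_\xi^x\frac{f(y)}{V(y;\xi)}\,dy\Big).\tag{4.2}$$

**Proof.** A solution tending to $0$ at $\xi$ satisfies
$$W(y)=-(y-\xi)(g(\xi)+o(1)),\tag{4.3}$$
locally uniformly in $\xi$. For two solutions of the same type, $1/(V_1+V_2)=O(|y-\xi|^{-1/2})$ is integrable. The last identity in (4.1) then gives uniqueness.

In (b), a subsequence of $W_n$ converges uniformly. Since $|W_n'+g|\le M\sqrt{2|W_n|}$, the limit satisfies (4.3). It thus has negative real part just to the right of $\xi$, and the square root of $2W$ lying in $\mathbb H$ solves (3.3). Taking $V_n(\xi)=i/n$ proves existence, and uniqueness gives convergence of the whole sequence. On a fixed interval to the right of $\xi$ we have $\operatorname{Re}W_n'\le-g(\xi)/2$ for large $n$. This bounds the integral near $\xi$, and convergence bounds the rest.

For $\xi_1<\xi_2$, (4.1) gives
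$$W(x;\xi_2)-W(x;\xi_1)=-W(\xi_2;\xi_1)\exp\Big(-\int_{\xi_2}^x\frac{2f\,dy}{V(y;\xi_1)+V(y;\xi_2)}\Big).$$
The integrand is $O((y-\xi_2)^{-1/2})$. Hence $V$ is continuous in $\xi$, and (4.3) with dominated convergence gives (4.2). ∎

**Lemma 4.2.** *Assume (H) or (H₀), and let $0<x\le x_0$. Then $\partial_\xi V(x;\cdot)\in L^1(0,x)$. Moreover $V(x;\xi)\to0$ as $\xi\to x$, and $V(x;\xi)\to v(x)$ as $\xi\to0$. Here $v=u+is$ is a solution of (3.3) in $\mathbb H$ with $v(0+)=0$. Under (H) it is the solution of Section 3.*

**Proof.** The assertions at $\xi=x$ follow from (4.2) and (4.3), so we consider small $\xi$. Write $V=V(y;\xi)$, $\gamma=G(y)-G(\xi)$ and $m_*=\max_{[\xi,y]}|V|$. By (4.1),
$$\tfrac12m_*^2\le\gamma+Mm_*(y-\xi),\qquad |W+\gamma|\le Mm_*(y-\xi).\tag{4.4}$$
Since $(\operatorname{Im}V)^2=|W|-\operatorname{Re}W$, we also have
$$|W+\gamma|\le\gamma/2\quad\Longrightarrow\quad\sqrt\gamma\le\operatorname{Im}V\le|V|\le2\sqrt\gamma .\tag{4.5}$$

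*Case (H).* The constants $K,c>0$ below do not depend on $\xi$. For $y\le2\xi$, the quantity $\gamma$ is comparable to $\xi(y-\xi)$, and (4.4) gives $m_*\le K\sqrt\gamma$. Hence (4.5) applies on $[\xi,y_1]$, where $y_1=(1+\delta)\xi$ for a small fixed $\delta$. At $y_1$, the ratio $V/y_1$ lies in a fixed compact subset of $\mathbb H$, and $|\partial_\xi V|\le K$ by (4.2).

Put $\zeta=(V-v)/(V-\bar v)$ and $Z=\partial_\xi V$. From (3.3) and (4.2) we get $\zeta'=-2is'\zeta/V$ and $Z'=gZ/V^2$. Therefore
$$|\zeta|'=-\frac{2s'\operatorname{Im}V}{|V|^2}|\zeta|,\qquad\Big(\log\frac{|Z|}{\operatorname{Im}V}\Big)'=-\frac{2g\,(\operatorname{Im}V)^2}{|V|^4}.$$
The ratio $v/y$ stays in a compact subset of $\mathbb H$, and $|\zeta|$ does not increase. So $V/y$ also stays in a fixed compact subset for $y\ge y_1$. Both decay rates are then at least $c/y$, which gives
$$|\zeta(x)|\le K(\xi/x)^c,\qquad |Z(x)|\le K(\xi/x)^{c-1}.$$
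These estimates prove the lemma in this case.

*Case (H₀).* Let $0\le y'<y''\le x_0$. Along the half-oscillation of amplitude $y''$, the energy $e=\dot x^2/2+G(x)-G(y')$ satisfies $|\dot e|\le2Me$ while $x\geq y'$. The duration is bounded, so
$$y''-y'\le K_0\sqrt{G(y'')-G(y')} .\tag{4.6}$$
Decreasing $x_0$ makes $M$ as small as we wish without increasing $K_0$. If $MK_0\le1/4$, then (4.4) gives $m_*\le2\sqrt\gamma$, and (4.5) applies for all $y>\xi$.

Put $r=\sqrt{G(x)}$ and
$$\mathcal M(\xi)=\sup_{\xi<y\le x}\frac{y-\xi}{G(y)-G(\xi)} .$$
Split $(\xi,x]$ into the sets where $2^{-j-1}r<\sqrt\gamma\le2^{-j}r$. By (4.6),
$$\int_\xi^x\frac{dy}{\sqrt\gamma}\le\sum_{j\ge0}2\min(K_0,\,2^{-j}r\mathcal M)\le K_1\log(2+r\mathcal M),$$
where $K_1$ depends only on $K_0$. Arrange that $MK_1\le1/2$. Then (4.2) gives
$$|\partial_\xi V(x;\xi)|\le\frac{g(\xi)\,(2+r\mathcal M(\xi))^{1/2}}{\sqrt{G(x)-G(\xi)}} .$$
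As a function of $G(\xi)$, $\mathcal M$ is the one-sided Hardy–Littlewood maximal function of the integrable function $(G^{-1})'$. It lies in weak $L^1$, so its square root is integrable with respect to $g(\xi)\,d\xi$. This proves integrability near $\xi=0$, and hence the existence of the limit $v$. By (4.5), $\sqrt G\le\operatorname{Im}v\le|v|\le2\sqrt G$. Continuous dependence shows that $v$ solves (3.3). ∎

In both cases $s=\operatorname{Im}v$ satisfies (3.1) for $x>0$, by (3.4).

**Proposition 4.1.** *Assume (H) or (H₀), and put $\kappa(x,\xi)=-\operatorname{Im}\partial_\xi V(x;\xi)$. For $0<x\le x_0$,*
$$x=\frac1\pi\int_0^x\tau(\xi)\,\kappa(x,\xi)\,d\xi,\qquad s(x)=\int_0^x\kappa(x,\xi)\,d\xi .\tag{4.7}$$

**Proof.** The second identity follows from Lemma 4.2. For the first, fix $0\le x_1<x$. Let $\Psi:\mathbb H\to\mathbb H$ be the holomorphic flow map $V(x_1)\mapsto V(x)$ of (3.3). For large $|p|$,
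$$\Psi(p)=p-[F]_{x_1}^x-[G]_{x_1}^x\,p^{-1}+O(p^{-2}),\tag{4.8}$$
and $\Psi(p)-p$ is bounded on $\mathbb H$.

Real solutions of (3.3) do not cross. By Lemma 4.1(a), the maps $\xi\mapsto\pm p_\pm(x_1;\xi)$ are thus increasing bijections of $(x_1,x]$ onto intervals with left endpoint $0$. In particular they are continuous.

Let $a=p_\pm(x_1;\xi)$ with $x_1<\xi<x$. The solution starting at $a+i\varepsilon$ converges to $p_\pm(\cdot\,;\xi)$ on $[x_1,\xi)$ as $\varepsilon\to0$. By the uniform Lipschitz bound on $W$, its value at $\xi$ tends to $0$. Lemma 4.1(b) gives
$$\Psi(a+i0)=V(x;\xi).\tag{4.9}$$
For real $a$ outside $[p_-(x_1;x),p_+(x_1;x)]$, the boundary value is real.

So $\operatorname{Im}\Psi(a+i0)$ agrees, except at three points at most, with a continuous, compactly supported function $m(a)$. This function has bounded variation by Lemma 4.2. The Poisson representation and (4.8) yield
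$$\Psi(p)=p-[F]_{x_1}^x+\frac1\pi\int\frac{m(a)\,da}{a-p},\qquad\Psi'(p)=1+\frac1\pi\int\frac{dm(a)}{a-p}.\tag{4.10}$$

Now let $x_1>0$. The variational equation of (3.3) gives
$$\Psi'(p)=\frac p{\Psi(p)}\exp\Big(-\int_{x_1}^x\frac fV\,dy\Big).$$
By Lemma 4.1(b), $\Psi'(i\varepsilon)\to0$ as $\varepsilon\to0$. Whenever $\int|dm|/|a|<\infty$, dominated convergence in (4.10) therefore gives $\int dm(a)/a=-\pi$. Changing variables by (4.9), this reads
$$\int_{x_1}^x\Big(\frac1{p_+(x_1;\xi)}-\frac1{p_-(x_1;\xi)}\Big)\kappa(x,\xi)\,d\xi=\pi .\tag{4.11}$$
The same change of variables and Tonelli's theorem show that
$$\int_0^x\Big(\int\frac{|dm|}{|a|}\Big)dx_1=\int_0^x\tau(\xi)\,|\kappa(x,\xi)|\,d\xi<\infty .$$
Hence (4.11) holds for almost every $x_1$. Integrating it over $x_1\in(0,x)$ and applying Fubini's theorem proves (4.7). ∎

**Remark.** For $f=0$ the kernel is $\kappa=g(\xi)/\sqrt{2(G(x)-G(\xi))}$, and (4.7) is Abel's classical formula [11, §12]. In general $V+F$ solves the backward Loewner equation with time $G/2$ and driving function $F$. The curve $\xi\mapsto V(x;\xi)$ is the corresponding slit, with tip $v(x)$.

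## 5 Linearization and isochronous conditions for continuous coefficients

We first show that the hypothesis used in [2] is necessary for a dynamical property that requires no symmetry.

**Proposition 5.1.** *In the setting of Section 4, assume (H) or $f(0)=0$. The half-oscillations of all small amplitudes exist and last $\pi/\omega$ if and only if (1.4) holds for small $x>0$.*

**Proof.** If $\tau\equiv\pi/\omega$, then (H) or (H₀) holds. Formula (4.7) gives $s=\omega x$, and (3.1) becomes (1.4). Conversely, (1.4) implies (H) and $s=\omega x$. Then $T=\omega t$, so $\tau\equiv\pi/\omega$. ∎

**Lemma 5.1.** *Consider two equations, the second marked by tildes, each satisfying (H) or (H₀). Suppose an increasing homeomorphism $\xi\mapsto\tilde\xi$ fixing $0$ satisfies $p_\pm(0;\xi)=\tilde p_\pm(0;\tilde\xi)$. Then*
$$F(x)=\tilde F(\tilde x),\qquad G(x)=\tilde G(\tilde x),\qquad V(x;\xi)=\tilde V(\tilde x;\tilde\xi).$$

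**Proof.** Take the flow maps from $0$ to $x$ and from $0$ to $\tilde x$. Put $\Delta=\Psi-\tilde\Psi$ and $n=m-\tilde m$. By (4.9), the boundary values of $\Delta$ and $n$ agree at $p_+(0;\xi)$ and $p_-(0;\xi)$. These two points move in opposite directions, so $\int\Delta(a+i0)\,dn(a)=0$.

On the other hand, let $\hat n(\nu)=\int e^{-i\nu a}n(a)\,da$. By (4.10),
$$\Delta(p)=\text{const}+\frac i\pi\int_0^\infty e^{i\nu p}\hat n(\nu)\,d\nu ,$$
and hence
$$\int\Delta(a+i\varepsilon)\,dn(a)=\frac1\pi\int_0^\infty\nu e^{-\varepsilon\nu}|\hat n(\nu)|^2d\nu .$$
Since $\Delta$ is bounded and $dn$ has no atoms, the left side tends to $0$ with $\varepsilon$. So $\hat n=0$ on $(0,\infty)$, and $\Delta$ is constant. Letting $\xi\to x$ in (4.9) shows that the constant is $0$. The assertions now follow from (4.8) and (4.9). ∎

**Corollary 5.1.** *Under (H), the return velocity and the return time, as functions of the launch velocity at $x=0$, determine $f$ and $g$ on the range of amplitudes reached.*

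**Proof.** For two equations with the same data, Lemma 5.1 and (4.7) give $x=\tilde x$. Hence $F=\tilde F$ and $G=\tilde G$. ∎

An isolated equilibrium is an *isochronous centre* if it has arbitrarily small punctured neighbourhoods made of closed orbits that surround it and have a common least period.

**Proposition 5.2.** *Let $f$ and $g$ be continuous near $0$, with $g(0)=0$. The origin is an isochronous centre of (1.3), of period $2\pi/\omega$, if and only if the following holds. Near $0$ there is a continuous decreasing involution $\sigma$, with $\sigma(0)=0$ and of class $C^1$ for $x\ne0$, such that*
$$F\circ\sigma=F,\qquad g=\rho\rho'\Big(\omega^2+\frac1{\rho^4}\Big(\int_0^x\rho f\Big)^2\Big)\quad(x\ne0),\qquad\text{where }\ \rho=\frac{x-\sigma(x)}2 .\tag{5.1}$$
*In that case $G\circ\sigma=G$.*

**Proof.** *Necessity.* The equilibrium is isolated, so $g$ has no other zero nearby. The sign of $\ddot x$ at the extreme points of a closed orbit then gives $xg(x)>0$ for $x\neq0$. Also $f(0)=0$, since otherwise $\dot x^2/2+G$ would be strictly monotone on small orbits.

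Reflect the left half-line by $(t,x)\mapsto(-t,-x)$. This preserves velocities and gives an equation with $\tilde F(x)=F(-x)$ and $\tilde G(x)=G(-x)$. Both the right-hand equation and the reflected one satisfy (H₀).

A closed orbit consists of two half-oscillations, of amplitudes $\xi$ and $\tilde\xi$, with the same velocities at $x=0$. So Lemma 5.1 applies. Let $\sigma$ be the involution exchanging $x>0$ and $-\tilde x$. Then $F\circ\sigma=F$ and $G\circ\sigma=G$. The second identity shows that $\sigma$ is $C^1$ away from $0$.

Lemma 5.1 also gives $\tilde s(\tilde x)=s(x)$, and it shows that the measures $\kappa\,d\xi$ and $\tilde\kappa\,d\tilde\xi$ correspond. Adding the two inversion formulas, we obtain
$$x+\tilde x=\frac1\pi\int_0^x\big(\tau(\xi)+\tilde\tau(\tilde\xi)\big)\kappa(x,\xi)\,d\xi=\frac2\omega\,s(x).$$
Thus $s(x)=\omega\rho(x)$ and $\tilde s(x)=-\omega\rho(-x)$ for small $x>0$. Substituting into (3.1) for the two equations gives (5.1) on both sides of $0$.

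*Sufficiency.* The map $\rho$ is an increasing homeomorphism with $\rho\circ\sigma=-\rho$, and $\rho'\ge1/2$ away from $0$. Also $f(0)=0$, because $F$ is not injective near $0$.

Write $F=\hat F\circ\rho$ and $G=\hat G\circ\rho$. Then $\hat F$ is even. Its derivative $\hat f$, given by $\hat f\circ\rho=f/\rho'$, is continuous and odd. By (5.1), $\hat g=\hat G'$ is related to $\hat f$ by (1.4). So $\hat g$ is odd, and $G\circ\sigma=G$.

The hatted equation has half-oscillations of duration $\pi/\omega$, by Proposition 5.1. By symmetry its small orbits are closed. The substitution $x\mapsto\rho(x)$ carries the orbit equation $p\,dp+p\,dF+dG=0$ to the hatted one. Hence the small orbits of (1.3) are closed and invariant under $(x,p)\mapsto(\sigma(x),p)$. Their period is
$$\int_0^\xi\Big(\frac1{p_+}-\frac1{p_-}\Big)(1-\sigma')\,dy=2\int_0^\xi\Big(\frac1{p_+}-\frac1{p_-}\Big)d\rho=\frac{2\pi}\omega .\qquad∎$$

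For analytic coefficients, (5.1) is the criterion of Christopher and Devlin [9]. If $g$ is odd, the identity $G\circ\sigma=G$ forces $\sigma(x)=-x$. This removes analyticity from Sabatini's theorem.

**Corollary 5.2.** *Let $f$ and $g$ be continuous and let $g$ be odd. The origin is an isochronous centre of period $2\pi/\omega$ if and only if, near $0$, $f$ is odd and (1.4) holds.*

**Illustration.** Let $f(x)=x|x|$. Then $F=|x|^3/3$, which forces $\sigma(x)=-x$. Among all continuous restoring forces, the only ones giving an isochronous centre are those equal to $\omega^2x+x^5/16$ near $0$. In particular, every nonzero flat perturbation of such a germ destroys isochronicity, although no Taylor coefficient detects it.

## 6 Conclusion

With both variables nonlocal, the linearization problem of [2] is solvable for every smooth generalized Liénard equation. The complex equation (2.1) takes over the role of the Ermakov–Milne–Pinney equation. For the autonomous Liénard equation, the linearizing function $s$ is tied to the half-period function by (4.7). This identity turns the sufficient condition (1.4) into a characterization, and it classifies isochronous centres with continuous coefficients. The coupled systems of [2] are not treated here, since our existence proof relies on (2.1) being elliptic in two variables.
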